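\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Strongly $p$-embedded subgroups of Lie rank $2$]{A short proof of the Parker--Stroth theorem on strongly $p$-embedded subgroups of Lie rank $2$}
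\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. A subgroup $H<G$ of order divisible by $p$ is called
\emph{strongly $p$-embedded} if $H\cap H^g$ is a $p'$-group whenever $g\in G\setminus H$. For $p=2$,
the groups having such a subgroup are known by the work of Bender \cite{Bender} and Suzuki
\cite{Suzuki}. For odd $p$, the study of groups of local characteristic $p$ \cite{MSS, PPSS} leads to
the problem of showing that $F^*(H)$ cannot be a group of Lie type in characteristic $p$ and of Lie
rank at least $2$. In this problem the classification of the finite simple groups may not be applied
to $G$. One assumes only that certain local subgroups are \emph{$\mathcal K$-groups}, meaning that
their simple sections are cyclic, alternating, of Lie type or sporadic.

For Lie rank $2$, Parker and Stroth proved the following.

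\begin{theorem}[{\cite[Theorem 1.1]{PS2}}]\label{PS}
Let $p$ be an odd prime and let $G$ be a finite group in which the normalizer of every non-trivial
$2$-subgroup is a $\mathcal K$-group. Let $H$ be strongly $p$-embedded in $G$, with $F^*(H)$ a simple
group of Lie type in characteristic $p$ and of Lie rank $2$. Then $F^*(H)\cong\PSL_3(p)$.
\end{theorem}

Their proof has two parts. All the candidates for $F^*(H)$ other than $\PSp_4(p)$ are removed by one
of the main theorems of the long paper \cite{PS1}. For $\PSp_4(p)$, the Bender--Suzuki theorem
supplies an involution of $H$ whose centralizer is not in $H$. Most of the work then goes into an
involution centralizer of $p$-rank $1$, which is analysed using transfer, the Gorenstein--Walter
theorem on dihedral Sylow $2$-subgroups and Dickson's list of subgroups of $\PSL_2(q)$.

We give a direct proof, for all the families of Lie rank $2$, which uses none of these results. It
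needs the $\mathcal K$-group assumption only for the groups $C_G(z)=N_G(\langle z\rangle)$ with $z$
an involution of $F^*(H)$. Thus Theorem~\ref{PS} is a special case of the next statement.

\begin{theorem}\label{main}
Let $p$ be an odd prime and let $H$ be strongly $p$-embedded in the finite group $G$, with $F^*(H)$
a simple group of Lie type in characteristic $p$ and of Lie rank $2$. If $C_G(z)$ is a
$\mathcal K$-group for every involution $z\in F^*(H)$, then $F^*(H)\cong\PSL_3(p)$.
\end{theorem}

We let $G$ act on the cosets of $H$ and proceed in three steps. First, some involution
$t\in F^*(H)$ fixes just one point. Second, two conjugates of $t$ with different fixed points have a
product of odd order. Third, a two-point stabilizer is therefore transitive on $t^H$. This is
impossible, because that stabilizer is a $p'$-group and $p$ divides $|t^H|$. The structure of the
centralizer of $p$-rank $1$ in $G$ is never needed, and there is no reduction to simple $G$. Beyond
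textbook group theory we quote only properties of known simple groups: the involution centralizers
in the groups of Lie rank $2$, and the list of almost simple $\mathcal K$-groups with a strongly
$p$-embedded subgroup. The exception $\PSL_3(p)$ comes from the first step, which requires an
involution whose centralizer has $p$-rank at least $2$.

The first step follows the method of Parker and Stroth. Lemma~\ref{fusion} and the reduction in
Lemma~\ref{local} are from \cite[Section 3]{PS1}, and we include their short proofs. The use of
$\mathrm O_4^+(2)$ and of an element of order $4$ in Lemma~\ref{unique} is adapted from the last part
of the proof in \cite{PS2}. The third step is a classical argument from the theory of strongly
$2$-embedded subgroups; see \cite{Bender} and \cite[Section 17]{GLS2}. The main new ingredient is the
second step, Lemma~\ref{odd}, which is a calculation with dihedral groups and reflections.
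Involutions with a unique fixed point are also the subject of deep theorems of Aschbacher
\cite{Asch} and Holt \cite{Holt}, but we do not use those.

Section~2 collects the facts about known groups, and Section~3 contains the proof of
Theorem~\ref{main}. We write $m_p(X)$ for the $p$-rank of $X$, $O^{p'}(X)$ for the subgroup generated
by the $p$-elements of $X$, and $A*B$ for a central product with the centres identified.

\section{Preliminaries}

From now on $p$ is an odd prime. We start with the groups of Lie rank $2$.

\begin{lemma}\label{Lie}
Let $L$ be a simple group of Lie type in characteristic $p$ and of Lie rank $2$. For an involution
$z\in L$ put $J_z=O^{p'}(C_L(z))$.
\begin{enumerate}
\item For some power $q$ of $p$, the group $L$ appears in the following table. The last column has
one entry for each class of involutions of $L$.
\[
\begin{array}{l|l|l}
L & |L|_p & J_z\\ \hline
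\PSL_3(q) & q^3 & \SL_2(q)\\
\PSp_4(q) & q^4 & \SL_2(q)*\SL_2(q);\quad \PSL_2(q)\\
\PSU_4(q) & q^6 & \SL_2(q)*\SL_2(q);\quad \PSL_2(q^2)\text{ if }q\equiv1 \bmod 4;\\
          &     & \SU_3(q)\text{ if }q\equiv 7 \bmod 8\\
\PSU_5(q) & q^{10} & \SL_2(q)\times\SU_3(q);\quad \SU_4(q)\\
\G_2(q) & q^6 & \SL_2(q)*\SL_2(q)\\
{}^3\mathrm D_4(q) & q^{12} & \SL_2(q)*\SL_2(q^3)
\end{array}
\]
In particular, $p$ divides $|L:C_L(z)|$.
\item If $a$ is an involution of $\Aut(L)$, then $p$ divides $|C_L(a)|$.
\item If $J_z\cong\SL_2(3)*\SL_2(3)$, then $\Out(L)$ is a $2$-group and
$O_{3'}(C_L(z))=O_2(J_z)\cong \mathrm Q_8*\mathrm Q_8$.
\item If $J_z\cong\SL_2(5)*\SL_2(5)$ and $L\not\cong\PSU_4(5)$, then $C_{\Aut(L)}(z)/J_z$ has
exponent $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are contained in \cite[Table 4.5.1]{GLS3}, together with
\cite[Proposition 4.9.1]{GLS3} for field and graph-field automorphisms. For the other two parts we
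use the same table and the description of $\Out(L)$ in \cite[Theorem 2.5.12]{GLS3}.

In (iii), $L$ is $\PSp_4(3)$, $\PSU_4(3)$ or $\G_2(3)$, and $|\Out(L)|$ is $2$, $8$ or $2$
respectively. The group $C_L(z)/J_z$ has order $2$, $4$ or $2$ and acts faithfully on the group
$J_z/O_2(J_z)$ of order $9$. This gives (iii).

In (iv), $L$ is $\PSp_4(5)$ or $\G_2(5)$. In the first case $\Aut(L)\cong\SO_5(5)$, and the quotient
in question is the fours group $\mathrm O_4^+(5)/\Omega_4^+(5)$. In the second, $\Aut(L)=L$ and the
quotient has order $2$.
\end{proof}

For $\PSp_4(p)$ we also use the orthogonal model. Let $V$ be a $5$-dimensional orthogonal space over
$\GF(p)$ with an orthonormal basis, so that $\Omega(V)\cong\PSp_4(p)$. By Witt's theorem, every
orthonormal subset of $V$ extends to an orthonormal basis. We write $r_v$ for the reflection in a
non-singular vector $v$.

\begin{lemma}\label{orth}
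Let $L=\Omega(V)$. For an involution $z\in L$ the following are equivalent.
\begin{enumerate}
\item $J_z\cong\SL_2(p)*\SL_2(p)$.
\item $\dim[V,z]=4$.
\item $z=-r_v$ for some $v\in V$ with $(v,v)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The involutions of $\SO(V)$ satisfying (ii) are the maps $-r_v$. As $-1$ is the product of the
reflections in an orthonormal basis, $-r_v$ has spinor norm $(v,v)$ modulo squares. So (ii) and (iii)
are equivalent. If they hold, then $v^\perp$ has an orthonormal basis and hence is of plus type, so
$J_z\cong\Omega_4^+(p)\cong\SL_2(p)*\SL_2(p)$. Otherwise $\dim[V,z]=2$ and
$J_z\cong\Omega_3(p)\cong\PSL_2(p)$.
\end{proof}

We turn to a group $X$ with a strongly $p$-embedded subgroup $M$. In the action of $X$ on the cosets
of $M$, the stabilizer of two distinct points is a $p'$-group. Hence a non-trivial $p$-subgroup of
$M$ fixes just one point, and its normalizer lies in $M$. It follows that
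$\Syl_p(M)\subseteq\Syl_p(X)$. We use these remarks without reference.

The next result will be applied only to quotients of involution centralizers.

\begin{proposition}\label{list}
Let $X$ be a $\mathcal K$-group with a strongly $p$-embedded subgroup, such that $m_p(X)\ge2$ and
$K=F^*(X)$ is non-abelian simple. Let $S\in\Syl_p(K)$ and
$\Gamma=\langle N_K(A)\mid 1\ne A\le S\rangle$. Then one of the following holds.
\begin{enumerate}
\item $\Gamma=N_K(S)$, and either $K$ is of Lie type in characteristic $p$ and of Lie rank $1$, or
$(K,p)$ is $(\PSL_3(4),3)$, $(\mathrm M_{11},3)$, $({}^2\mathrm F_4(2)',5)$, $(\mathrm{McL},5)$ or
$(\mathrm J_4,11)$.
\item $\Gamma=N_K(S)$, and $(X,p)$ is $(\PSL_2(8){:}3,3)$ or $({}^2\mathrm B_2(32){:}5,5)$. Here
$N_X(S)/S$ is cyclic, of order $6$ or $20$ respectively.
\item $p\ge5$, $K\cong\Alt(2p)$ and $\Gamma=K\cap(\Sym(p)\wr\Sym(2))$.
\item $p=5$, $K\cong\mathrm{Fi}_{22}$ and $\Gamma\cong\Omega_8^+(2){:}\Sym(3)$.
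\end{enumerate}
In every case $\Gamma$ is a maximal subgroup of $K$, and $X/K$ is a $p'$-group except in
{\rm(ii)}.
\end{proposition}

\begin{proof}
See \cite[Theorems 7.6.1 and 7.6.2]{GLS3}; the list is also recorded in
\cite[Propositions 2.5 and 2.7]{PS1}. Maximality is standard for Borel subgroups in Lie rank $1$ and
for the partition stabilizer in (iii). For maximality in the finitely many other groups, and for
the normalizers in (ii), see \cite{Atlas}.
\end{proof}

\begin{lemma}\label{local}
Let $M$ be strongly $p$-embedded in a $\mathcal K$-group $X$, and let $J=O^{p'}(J)$ be a normal
subgroup of $M$ with $m_p(J)\ge2$. Put $R=O_{p'}(X)$ and $\ov X=X/R$. Then $R\le M$, the group
$F^*(\ov X)$ is non-abelian simple of order divisible by $p$, and one of the following holds.
\begin{enumerate}
\item $\ov J$ is a $p$-group.
\item $p\ge5$, $\ov J\cong\Alt(p)\times\Alt(p)$, $|X:M|=\frac12\binom{2p}{p}$, and $M/J$ has an
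element of order $4$.
\item $\ov J\cong\Omega_8^+(2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\in\Syl_p(M)$. As $m_p(P)\ge2$, coprime action shows that $R$ is generated by the subgroups
$C_R(x)$ with $1\ne x\in P$. So $R\le M$, and $\ov M$ is strongly $p$-embedded in $\ov X$.

A non-trivial normal subgroup $N$ of $\ov X$ meets $\ov P$ non-trivially. The Frattini argument
therefore gives $\ov X=N\ov M$, and so $N\not\le\ov M$. Hence $O_p(\ov X)=1$, and $K=F^*(\ov X)$ is
a direct product of non-abelian simple groups, each meeting $\ov P$ non-trivially. If there were two
or more factors, each would centralize a non-trivial subgroup of $\ov P$, and we would have
$K\le\ov M$. Thus $K$ is simple, and Proposition~\ref{list} applies to $\ov X$ with
$S=\ov P\cap K$. Since $\Gamma\le\ov M\cap K<K$, we obtain $\ov M\cap K=\Gamma$ and
$|X:M|=|K:\Gamma|$.

In the first two cases of Proposition~\ref{list}, $S$ is normal in $\ov M$, and either $S=\ov P$ or
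$\ov M/S$ is cyclic. So $\ov P$ is normal in $\ov M$, and (i) holds. In the last two cases,
$1\ne\ov J\le O^{p'}(\ov M)=O^{p'}(\Gamma)$. The group on the right is a minimal normal subgroup of
$\Gamma$, so it equals $\ov J$, and it is isomorphic to $\Alt(p)\times\Alt(p)$ or $\Omega_8^+(2)$.
Finally, if $K=\Alt(2p)$, then $|K:\Gamma|=\frac12\binom{2p}{p}$, and the even permutation
\[(1,p+1,2,p+2)(3,p+3)\cdots(p,2p)\in\Gamma\]
has order $4$ modulo $\ov J$. As $\ov M/\ov J$ is a quotient of $M/J$, this gives (ii).
\end{proof}

\section{The proof of Theorem~\ref{main}}

We shall derive a contradiction from the following hypothesis.

\begin{hypothesis}\label{hyp}
The finite group $G$ has a strongly $p$-embedded subgroup $H$. The group $L=F^*(H)$ is one of those
in Lemma~\ref{Lie}, and $L\not\cong\PSL_3(p)$. For each involution $z\in L$, the centralizer
$C_G(z)$ is a $\mathcal K$-group.
\end{hypothesis}

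We regard $H$ as a subgroup of $\Aut(L)$. Let $G$ act on the set $\Delta$ of right cosets of $H$,
and let $\alpha$ be the coset $H$, so that $G_\alpha=H$.

\begin{lemma}\label{fusion}
An involution $z\in H$ has exactly $|C_G(z):C_H(z)|$ fixed points on $\Delta$, and
$z^G\cap H=z^H$.
\end{lemma}

\begin{proof}
For each fixed point $\beta$ of $z$ choose $P_\beta\in\Syl_p(C_{G_\beta}(z))$. Lemma~\ref{Lie}(ii),
applied in $G_\beta\cong H$, gives $P_\beta\ne1$. Hence $\beta$ is the only fixed point of $P_\beta$
and $N_G(P_\beta)\le G_\beta$, so that $P_\beta\in\Syl_p(C_G(z))$. By Sylow's theorem, $C_G(z)$ is
transitive on the fixed points of $z$. This is the first assertion.

If $z^g\in H$, then $z$ fixes $\alpha^{g^{-1}}$, so $\alpha^{g^{-1}}=\alpha^c$ for some
$c\in C_G(z)$. Then $cg\in H$ and $z^g=z^{cg}$.
\end{proof}

\begin{lemma}\label{unique}
If $z\in L$ is an involution with $J_z\not\cong\PSL_2(p)$, then $C_G(z)\le H$.
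\end{lemma}

\begin{proof}
Put $X=C_G(z)$, $M=C_H(z)$ and $J=J_z$, and suppose that $M<X$. Then $M$ is strongly $p$-embedded in
$X$. Since $L\not\cong\PSL_3(p)$, the table in Lemma~\ref{Lie} shows that $m_p(J)\ge2$. So
Lemma~\ref{local} applies, and we adopt its notation. Compare its three conclusions with the entries
of the table having $p$-rank at least $2$. Only $\SL_2(3)*\SL_2(3)$ has a normal $p$-complement.
Only $\SL_2(5)*\SL_2(5)$ has a quotient $\Alt(p)\times\Alt(p)$ with $p\ge5$, because
$\PSL_2(q)\cong\Alt(p)$ forces $q=p=5$. None has a quotient $\Omega_8^+(2)$. Therefore
\begin{equation}\label{small}
J\cong\SL_2(p)*\SL_2(p)\quad\text{and}\quad p\in\{3,5\},
\end{equation}
with Lemma~\ref{local}(i) holding if $p=3$ and Lemma~\ref{local}(ii) holding if $p=5$.

Let $p=3$ and put $Q=O_2(J)\cong\mathrm Q_8*\mathrm Q_8$. Then $Q\le R\le H$, and $R\cap L=Q$ by
Lemma~\ref{Lie}(iii). An $X$-conjugate of an involution of $Q$ lies in $R$, hence in $H$, and hence
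in $L$ by Lemma~\ref{fusion}. Since $Q$ is generated by involutions, $Q$ is normal in $X$. As
$\Out(Q)\cong\mathrm O_4^+(2)$ is soluble, so is $X/C_X(Q)$. Thus $F^*(\ov X)\le\ov{C_X(Q)}$, and
the normal subgroup $C_X(Q)$ of $X$ has order divisible by $3$. On the other hand, $H/L$ is a
$2$-group, so a Sylow $3$-subgroup of $J$ is a Sylow $3$-subgroup of $M$ and of $X$. It acts
faithfully on $Q$, which is a contradiction.

Let $p=5$. Then $|X:M|=126$ and $M/J$ has an element of order $4$. By Lemma~\ref{Lie}(iv),
$L\cong\PSU_4(5)$, so $L$ has an involution $s$ with $J_s\cong\PSL_2(25)$. As \eqref{small} fails for
$J_s$, the first paragraph shows that $C_G(s)\le H$. By Lemma~\ref{fusion}, the involutions $s$ and
$z$ fix $1$ and $126$ points respectively. Hence $|\Delta|$ is both odd and even, which is absurd.
\end{proof}

Choose an involution $t\in L$ for which $J_t$ is the first entry in its row of the table, and set
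$\T=t^G$. By Lemmas~\ref{fusion} and \ref{unique}, every member of $\T$ has exactly one fixed point,
and
\begin{equation}\label{class}
\T\cap H=t^H\subseteq L,\qquad C_G(a)\le H\ \text{ for all }a\in\T\cap H.
\end{equation}
We now come to the main step.

\begin{lemma}\label{odd}
If $a\in\T\cap H$ and $b\in\T\setminus H$, then $ab$ has odd order.
\end{lemma}

\begin{proof}
Suppose that $ab$ has even order, and let $z$ be the involution in $\langle ab\rangle$. Then $z$
commutes with $a$ and $b$. Every element of the dihedral group $\langle a,b\rangle$ outside
$\langle ab\rangle$ is conjugate to $a$ or to $b$. Since $z\in C_G(a)\le H$, we get
\begin{equation}\label{dih}
az\in\T\cap H\quad\text{and}\quad bz\in\T.
\end{equation}
In particular $z=a(az)\in L$, while $b\in C_G(z)\setminus H$. So $J_z\cong\PSL_2(p)$ by
Lemma~\ref{unique}, and the table shows that $L\cong\PSp_4(p)$.

Identify $L$ with $\Omega(V)$. By Lemmas~\ref{Lie}(i) and \ref{orth}, $\T\cap H$ consists of all the
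involutions $x\in L$ with $\dim[V,x]=4$, and these are the maps $-r_v$ with $(v,v)=1$. Distinct
commuting reflections have orthogonal axes, so there is an orthonormal basis $e_1,\dots,e_5$ of $V$
with $a=-r_{e_1}$ and $az=-r_{e_2}$. Thus $z=r_{e_1}r_{e_2}$, and its eigenspaces are
\[U=\langle e_1,e_2\rangle\quad\text{and}\quad W=\langle e_3,e_4,e_5\rangle.\]

For $i\in\{3,4,5\}$ put $a_i=-r_{e_i}\in\T\cap C_H(z)$. Then $a_iz\in L$ and $\dim[V,a_iz]=2$, so
$a_iz\notin\T$. As $bz\in\T$, the involutions $a_i$ and $b$ are not conjugate in $C_G(z)$. Hence
$a_ib$ has even order. The involution $y_i$ of $\langle a_ib\rangle$ commutes with $a_i$, $b$ and
$z$, and \eqref{dih}, applied to the pair $a_i,b$, gives $a_iy_i\in\T\cap H$. Therefore
\[y_i=r_{e_i}r_{f_i}\in L\quad\text{for some }f_i\in e_i^\perp\text{ with }(f_i,f_i)=1.\]
Since $z$ commutes with $r_{f_i}$, the vector $f_i$ lies in $U$ or in $W$.

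If some $f_i$ lies in $W$, put $x=zy_i$. This is the product of the reflections in the four
orthonormal vectors $e_1,e_2,e_i,f_i$. If $f_3,f_4,f_5$ all lie in $U$, put $x=y_3y_4y_5$. This acts
as $-1$ on $W$, and on the plane $U$ it is an isometry of determinant $-1$, that is, a reflection.
In both cases $x$ is an involution of $L$ which commutes with $b$ and has $\dim[V,x]=4$. Hence
$x\in\T\cap H$, and \eqref{class} gives $b\in C_G(x)\le H$, contrary to the choice of $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume Hypothesis~\ref{hyp}. Choose a point $\beta\ne\alpha$ and an element $b\in\T$ fixing $\beta$.
Then $b\notin H$. For each $a\in t^H$, the product $ab$ has odd order by Lemma~\ref{odd}, so
$\langle a,b\rangle$ contains an involution $w_a$ which interchanges $a$ and $b$ by conjugation. It
also interchanges their unique fixed points $\alpha$ and $\beta$. Consequently $w_tw_a$ lies in
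$G_\alpha\cap G_\beta$ and conjugates $t$ to $a$.

Thus the $p'$-group $G_\alpha\cap G_\beta$ is transitive on $t^H$. But $|t^H|$ is a multiple of
$|L:C_L(t)|$, which is divisible by $p$ by Lemma~\ref{Lie}(i). This contradiction proves
Theorem~\ref{main}, and with it Theorem~\ref{PS}.
\end{proof}

\end{document}
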